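\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Ep}{E[p^{\infty}]}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Sss}{\Sigma^{ss}}
\newcommand{\s}{\vec{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
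\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On the algebraic functional equation for mixed signed Selmer groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
\noindent
Ahmed and Lim proved that the dual mixed signed Selmer group of an elliptic curve over a $\Zp^d$-extension, if torsion, is pseudo-isomorphic to its twist by the involution of the Iwasawa algebra. We derive this from a count of lengths in the Poitou--Tate sequence. The argument needs no structure theory for the plus/minus norm groups and no Cassels--Tate pairing. It also removes their hypothesis that the local degree at each prime of sign $+$ is not divisible by $4$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$, and let $E$ be an elliptic curve over a number field $F$. When $E$ is ordinary above $p$, the Iwasawa main conjecture relates its Selmer group over the cyclotomic $\Zp$-extension to a $p$-adic $L$-function. The functional equation of the latter should therefore be visible on the Selmer group, and Greenberg \cite{G89} proved such an algebraic functional equation directly from global duality. For ordinary abelian varieties over $\Zp^d$-extensions, the corresponding result is due to Lai--Longhi--Tan--Trihan \cite{LLTT}. Hao--Lim \cite{HL} have recently treated big Galois representations with local conditions of Greenberg type. In several variables they obtain an equality of characteristic ideals under a finite generation hypothesis.

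At supersingular primes one uses the plus/minus local conditions of Kobayashi \cite{Kob}, which were extended to larger fields by Kim \cite{Kim07, Kim14} and Kitajima--Otsuki \cite{KO}. Over the cyclotomic $\Zp$-extension, the functional equation for signed Selmer groups goes back to Kim \cite{Kim08}; see also \cite{AL3, LP}. Ahmed and Lim \cite{AL} proved it over $\Zp^d$-extensions, allowing mixed signs and mixed reduction types, and Dion \cite{Dion} carried their method over to certain supersingular abelian varieties.

The proof in \cite{AL} has several stages. Kim's theorem that the signed conditions are their own exact annihilators, together with Flach's generalized Cassels--Tate pairing \cite{Fl}, gives a duality for auxiliary Selmer groups at each finite layer. The theory of $\Ga$-systems of \cite{LLTT}, which relies on a theorem of Monsky, passes this duality to the limit. A further theorem of \cite{LLTT} deals with the divisible parts.

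The purpose of this note is to prove the theorem of Ahmed and Lim (Theorem \ref{main}) without any of these results. The arithmetic input is classical: Tate's local duality and the Poitou--Tate sequence for finite modules. Let $X$ be the dual signed Selmer group, and let $\iota$ be the involution of the Iwasawa algebra. By symmetry, it is enough to prove an \emph{inequality} between the lengths of $X/\p^kX$ and $X^\iota/\p^kX^\iota$ at each height one prime $\p$ with $\p\neq\p^\iota$. For an inequality, the local conditions need only be isotropic, and saturated at $\p$. Both properties follow quickly from the definition of the norm groups. In particular, we never construct local points or compute the rank of a local condition, and the hypothesis (S4) of \cite{AL}, which is there for the sake of Kim's theorem, can be dropped.

Several of the ideas have earlier sources. Comparing two Selmer groups through their quotients by powers of a prime, by means of Poitou--Tate duality, is Greenberg's method \cite{G89}. Setting aside $\iota$-stable primes is done, for the primes generated by ``simple elements'', in \cite{LLTT, AL}. Viewing signed conditions through characters whose conductor has a given parity goes back to Rubin \cite{Ru} and Kobayashi \cite{Kob}; see \cite{BKNO} for a recent general theory. The isotropy that we prove is a weak form of Kim's theorem \cite{Kim07, Kim14}, expressed through Perrin-Riou's pairing \cite{PR}. Finally, our global argument is modelled on Nekov\'a\v{r}'s duality for Selmer complexes \cite{Nek}, although it does not invoke that duality.

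The note is arranged as follows. Section \ref{local} contains the local facts. In Section \ref{Selmer} we state the theorem and establish the two properties of the local conditions. Section \ref{proof} carries out the count of lengths.

\section{Supersingular elliptic curves over local fields} \label{local}

Let $E/\Qp$ be an elliptic curve with good supersingular reduction. For a finite extension $L/\Qp$, let $\Eh(L)\subseteq E(L)$ be the group of points of its formal group; this subgroup has finite index. Let $K/\Qp$ be finite and unramified. We write $K_n$ for the $n$-th layer of its cyclotomic $\Zp$-extension, and $K^{(m)}$ for its unramified extension of degree $p^m$.

\begin{lemma} \label{no torsion}
We have $E(K)[p]=0$.
\end{lemma}

\begin{proof}
The reduced curve has no point of order $p$, so $E(K)[p]\subseteq\Eh(K)$. As $p$ is odd and $K/\Qp$ is unramified, the formal logarithm identifies $\Eh(K)$ with the torsion-free group $p\mathcal{O}_K$ \cite[Theorem IV.6.4]{Sil}.
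\end{proof}

We identify the signs $\pm$ with $\pm1$.

\begin{defn} \label{norm groups}
For a sign $s$, the group $\Eh^{s}(K^{(m)}K_n)$ consists of the points $P\in\Eh(K^{(m)}K_n)$ such that
\[ \mathrm{tr}_{n/l+1}(P)\in \Eh(K^{(m)}K_l) \quad\text{whenever } 0\leq l\leq n-1 \text{ and } (-1)^l=s. \]
Here $\mathrm{tr}_{n/j}$ is the trace from $\Eh(K^{(m)}K_n)$ to $\Eh(K^{(m)}K_j)$.
\end{defn}

These groups are Galois stable and increase with $m$ and $n$. Beyond that, we need only the following.

\begin{lemma} \label{top layer}
Let $n\geq1$ and $s=(-1)^n$. For $\tau\in\Gal(K^{(m)}K_n/K^{(m)}K_{n-1})$, we have
\[ (\tau-1)\Eh(K^{(m)}K_n)\subseteq \Eh^{s}(K^{(m)}K_n). \]
\end{lemma}

\begin{proof}
Each index $l$ in Definition \ref{norm groups} has the parity of $n$, so $l+1\leq n-1$. Hence $\mathrm{tr}_{n/l+1}$ factors through $\mathrm{tr}_{n/n-1}$, which kills the image of $\tau-1$.
\end{proof}

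We also recall the rational form of Tate's local duality for elliptic curves (see \cite[Corollary I.3.4]{Mil}, or \cite[Proposition 3.8 and Example 3.11]{BK}). It holds for every reduction type and every residue characteristic.

\begin{proposition}[Tate] \label{Tate}
Let $E$ be an elliptic curve over a nonarchimedean local field $L$ of characteristic zero, with $p$-adic Tate module $T$ and Kummer map $\delta:E(L)\to H^1(L,T)$. Cup product and the Weil pairing give a symmetric pairing
\[ H^1(L,T)\times H^1(L,T)\lra\Zp. \]
It is perfect on $H^1(L,T)\ot_{\Zp}\Qp$, and the $\Qp$-span of $\delta(E(L))$ is its own orthogonal complement.
\end{proposition}

\section{Signed Selmer groups} \label{Selmer}

Let $F/F'$ be an extension of number fields, let $E$ be an elliptic curve over $F'$, and let $F_\infty/F$ be a $\Zp^d$-extension with $d\geq1$. As in \cite{AL}, we assume the following.

\begin{itemize}
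\item[\textbf{(S1)}] The reduction of $E$ is good at every prime of $F'$ above $p$, and supersingular at one or more of them.
\item[\textbf{(S2)}] Each supersingular prime $u\mid p$ of $F'$ is unramified in $F$ and satisfies $F'_u=\Qp$ and $a_u=0$.
\item[\textbf{(S3)}] The cyclotomic $\Zp$-extension $F^{\cyc}$ of $F$ lies in $F_\infty$, and $F_\infty/F^{\cyc}$ is unramified at the supersingular primes above $p$.
\end{itemize}

Put $\Ga=\Gal(F_\infty/F)$ and $\La=\Zp[[\Ga]]$. Let $F_n$ be the fixed field of $\Ga^{p^n}$, and let $G_n=\Gal(F_n/F)$. We write $\la\mapsto\la^\iota$ for the involution of $\La$ that inverts the elements of $\Ga$, and $M^\iota$ for a $\La$-module $M$ with its action twisted by $\iota$. Pontryagin duals are denoted by $M^\vee$.

Let $\Si$ be a finite set of primes of $F$ containing those above $p$ and $\infty$, those ramified over $F'$, and those of bad reduction. Let $F_\Si$ be the maximal extension of $F$ unramified outside $\Si$. It contains $F_\infty$. Put $G_\Si(L)=\Gal(F_\Si/L)$ and $G_\Si=G_\Si(F)$. Since $p$ is odd, the archimedean primes contribute nothing below, and $v$ will always run over the finite primes in $\Si$. Let $\Sss$ be the set of supersingular primes of $F$ above $p$.

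Let $v\in\Sss$, and let $I_v\subseteq\Ga$ be its inertia group. The field $K=F_v$ is unramified over $\Qp$, so $v$ is totally ramified in $F^{\cyc}$. Together with (S3), this gives
\begin{equation} \label{splitting}
\Ga=I_v\times\Ga', \qquad \text{where } \Ga'=\Gal(F_\infty/F^{\cyc}) \text{ and } I_v\cong\Zp .
\end{equation}
Thus $F_n$ is the compositum of the $n$-th layer of $F^{\cyc}$ and an extension unramified at $v$. For each prime $w\mid v$ of $F_n$, we therefore have $F_{n,w}=K^{(m)}K_n$ for some $m$. If $\ga_v$ is a topological generator of $I_v$ and $n\geq 1$, then $\ga_v^{p^{n-1}}$ fixes $w$ and generates $\Gal(K^{(m)}K_n/K^{(m)}K_{n-1})$.

\begin{defn}
Fix signs $\s=(s_v)_{v\in\Sss}$. With $w$ running over the primes of $F_n$ above $v$, set
\[ \cE_{n,v}=\bigoplus_{w\mid v}\Eh^{s_v}(F_{n,w}) \ \text{ if } v\in\Sss, \qquad \cE_{n,v}=\bigoplus_{w\mid v}E(F_{n,w}) \ \text{ otherwise}. \]
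The signed Selmer group is
\[ \Sel^{\s}(E/F_\infty)=\varinjlim_n\, \ker\left(H^1(G_\Si(F_n),\Ep)\to\bigoplus_v\frac{\bigoplus_{w\mid v}H^1(F_{n,w},\Ep)}{\cE_{n,v}\ot\Qp/\Zp}\right), \]
where the denominators stand for their Kummer images. Its Pontryagin dual is a finitely generated $\La$-module, denoted by $X=X^{\s}(E/F_\infty)$.
\end{defn}

\begin{theorem} \label{main}
Under \textup{(S1)--(S3)}, let $\s$ be any choice of signs for which $X^{\s}(E/F_\infty)$ is $\La$-torsion. Then $X^{\s}(E/F_\infty)$ and $X^{\s}(E/F_\infty)^\iota$ are pseudo-isomorphic, and so have the same characteristic ideal.
\end{theorem}

The main theorem of \cite{AL} is this statement under the additional hypothesis (S4) that $4\nmid[F_v:\Qp]$ whenever $s_v=+$.

To prepare for the proof, we rewrite the Selmer group with $\La$-adic coefficients. Let $T=T_pE$, and put
\[ \bT=T\ot_{\Zp}\La, \qquad \bA=\Hom_{\mathrm{cts}}(\bT,\mu_{p^\infty}). \]
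Here $G_\Si$ acts on the factor $\La$ through the inverse of the tautological character $G_\Si\to\Ga\subseteq\La^\times$. The Weil pairing $e:T\times T\to\Zp(1)$ identifies $\bA$ with $T\ot_{\Zp}\La^\vee$. Shapiro's lemma gives
\begin{gather*}
H^i(G_\Si,\bA)=H^i(G_\Si(F_\infty),\Ep), \\
H^1(F_v,\bA)=\varinjlim_n\bigoplus_{w\mid v}H^1(F_{n,w},\Ep), \qquad
H^1(F_v,\bT)=\varprojlim_n\bigoplus_{w\mid v}H^1(F_{n,w},T).
\end{gather*}
We let $\La$ act on $\bA$ and on Pontryagin duals by $(\la\phi)(a)=\phi(\la a)$. This gives $X$ the contragredient action of $\Ga$. (The opposite convention exchanges $X$ and $X^\iota$, which does not affect the theorem.)

Write $x_n$ for the $n$-th component of $x\in H^1(F_v,\bT)$. Let $(\ ,\ )_n$ be the sum over $w\mid v$ of the pairings of Proposition \ref{Tate}; it is $G_n$-invariant. Local duality identifies $H^1(F_v,\bA)$ with $H^1(F_v,\bT)^\vee$. For $P\in\cE_{n,v}$, it takes the Kummer class of $P\ot p^{-j}$ to the character $x\mapsto p^{-j}(\delta P,x_n)_n \bmod \Zp$. The annihilator of the local condition at $v$ is therefore the $\La$-module
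\[ \cL_v=\big\{x\in H^1(F_v,\bT) : (\delta P,x_n)_n=0 \text{ for all } n \text{ and all } P\in\cE_{n,v}\big\}. \]
By Pontryagin duality, a class in $H^1(G_\Si,\bA)$ lies in $\Sel^{\s}(E/F_\infty)$ if and only if its localization at each $v$ annihilates $\cL_v$. Equivalently, with $\cL=\bigoplus_v\cL_v$,
\begin{equation} \label{presentation}
X=\coker\big(\cL\lra H^1(G_\Si,\bA)^\vee\big).
\end{equation}

Next, let $\La(1)=\La\ot_{\Zp}\Zp(1)$, with Galois action on the second factor only. The pairing
\[ \mathbf{e}:\bT\times\bT\lra\La(1), \qquad \mathbf{e}(t\ot\la,\,t'\ot\mu)=\la\mu^\iota\ot e(t,t'), \]
is Galois equivariant. Cup product then gives
\[ \langle\ ,\ \rangle_v:H^1(F_v,\bT)\times H^1(F_v,\bT)\lra H^2(F_v,\La(1))=\La, \]
with $\langle\la x,\mu y\rangle_v=\la\mu^\iota\langle x,y\rangle_v$. The image of $\langle x,y\rangle_v$ in $\Zp[G_n]$ is
\begin{equation} \label{finite level}
\sum_{\sigma\in G_n}(x_n,\sigma y_n)_n\,\sigma .
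\end{equation}
Indeed, the coefficient of $1$ in $\la\mu^\iota$ is the standard inner product on $\Zp[G_n]$. The compatibility of Shapiro's lemma with cup products thus shows that the coefficient of $1$ in the image is $(x_n,y_n)_n$. Replacing $y$ by $\sigma y$ gives the other coefficients.

\begin{proposition} \label{conditions}
The following hold for every $v$.
\begin{enumerate}
\item[$(a)$] If $x,y\in\cL_v$, then $\langle x,y\rangle_v=0$.
\item[$(b)$] If $f\in\La$, $x\in H^1(F_v,\bT)$ and $fx\in\cL_v$, then $f^\iota x\in\cL_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\bigoplus_{w\mid v}H^1(F_{n,w},T)\ot_{\Zp}\Qp$. Let $U_n\subseteq W_n$ be the $\Qp$-spans of the Kummer images of $\cE_{n,v}$ and of $\bigoplus_{w\mid v}E(F_{n,w})$. Both are $\Qp[G_n]$-modules, and $W_n^\perp=W_n$ by Proposition \ref{Tate}. By definition, $x\in\cL_v$ if and only if $x_n\in U_n^\perp$ for all $n$.

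(a) Put $h=\langle x,y\rangle_v$. If $v\notin\Sss$, then $U_n=W_n$, so $x_n,y_n\in W_n$. Hence \eqref{finite level} vanishes for every $n$, and $h=0$.

Now let $v\in\Sss$. Take $n\geq1$ with $(-1)^n=s_v$, and put $\omega=\ga_v^{p^{n-1}}-1$. Lemma \ref{top layer} gives $\omega W_n\subseteq U_n$, so $\omega^\iota x_n$ and $\omega^\iota y_n$ lie in $W_n^\perp=W_n$. By \eqref{finite level}, the element $\langle\omega^\iota x,\omega^\iota y\rangle_v=\omega^\iota\omega h$ maps to zero in $\Zp[G_n]$. Consequently $\chi(h)=0$ for every character $\chi$ of $G_n$ such that $\chi(\ga_v)$ has exact order $p^n$.

Using \eqref{splitting}, write $h=\sum_i h_i(\ga_v-1)^i$ with $h_i\in\Zp[[\Ga']]$. Let $\psi$ be a character of $\Ga'$ of finite order. We have shown that $\sum_i\psi(h_i)Z^i\in\Zp[\psi][[Z]]$ vanishes at $Z=\zeta-1$ whenever $\zeta$ is a root of unity of order $p^n$, with $n$ large and $(-1)^n=s_v$. By Weierstrass preparation, a power series over $\Zp[\psi]$ with infinitely many zeros in the open unit disc is zero. Thus $\psi(h_i)=0$ for all $i$ and all $\psi$, and so $h=0$.

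(b) The algebra $\Qp[G_n]$ is a product of cyclotomic extensions of $\Qp$, one for each Galois conjugacy class of characters of $G_n$. Every character $\chi$ of $p$-power order is conjugate to $\chi^{-1}$ over $\Qp$. Hence $\chi(f)=0$ if and only if $\chi(f^\iota)=0$, so $f$ and $f^\iota$ generate the same ideal of $\Qp[G_n]$. Therefore $fx_n\in U_n^\perp$ implies $f^\iota x_n\in U_n^\perp$.
\end{proof}

One global fact remains to be noted.

\begin{lemma} \label{no invariants}
We have $E(F_\infty)[p]=0$, and hence $H^0(G_\Si,\bA)=0$.
\end{lemma}

\begin{proof}
Otherwise the pro-$p$ group $\Ga$ would fix a nonzero point of $E(F_\infty)[p]$. As $\Sss$ is nonempty, this contradicts Lemma \ref{no torsion}.
\end{proof}

\section{Proof of the main theorem} \label{proof}

From here on, $X$ is assumed to be torsion. Let $\p=(f)$ be a height one prime of the factorial ring $\La$, so that $\La_\p$ is a discrete valuation ring with uniformizer $f$. For a finitely generated $\La$-module $M$, let $\rk M$ be its rank and let $\ell_\p(M)$ be the length of $M_\p$ over $\La_\p$. Decomposing $M_\p$ into cyclic modules shows that
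\begin{equation} \label{Herbrand}
\ell_\p(M/f^kM)-\ell_\p(M[f^k])=k\rk M \qquad (k\geq1).
\end{equation}

\subsection{First reduction}

\begin{lemma} \label{reduction}
Theorem \ref{main} holds provided that
\begin{equation} \label{goal}
\ell_\p(X/\p^kX)\leq\ell_\p(X^\iota/\p^kX^\iota)
\end{equation}
for all $k\geq1$ and all height one primes $\p$ with $\p\neq\p^\iota$.
\end{lemma}

\begin{proof}
Replacing $\p$ by $\p^\iota$ exchanges the two sides of \eqref{goal}. The two sides are therefore equal when $\p=\p^\iota$, and the hypothesis makes them equal for every other $\p$. If $X_\p\cong\bigoplus_i\La_\p/(f^{a_i})$ with $a_i\geq1$, the left side is $\sum_i\min(a_i,k)$. As $k$ varies, these sums determine the $a_i$. Hence $X_\p\cong(X^\iota)_\p$ for all $\p$ of height one, and the structure theorem for torsion $\La$-modules \cite[Chapter V, \S1]{NSW} gives the pseudo-isomorphism.
\end{proof}

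\subsection{The Poitou--Tate sequence}

We use the following standard facts. Let $M$ be a finite $G_\Si$-module of $p$-power order, and put $M^*=\Hom(M,\mu_{p^\infty})$. The groups $H^i(G_\Si,M)$ and $H^i(F_v,M)$ are finite, and they vanish for $i\geq3$ \cite[(7.1.8), (8.3.18), (8.3.20)]{NSW}. There is an exact sequence, functorial in $M$,
\begin{multline} \label{PT}
H^1(G_\Si,M)\to\bigoplus_vH^1(F_v,M)\to H^1(G_\Si,M^*)^\vee \\
\to H^2(G_\Si,M)\to\bigoplus_vH^2(F_v,M)\to H^0(G_\Si,M^*)^\vee,
\end{multline}
whose second arrow is dual to localization \cite[(8.6.10)]{NSW}.

For $g\in\La$, \emph{including} $g=0$, define
\begin{gather*}
H^i_g=H^i(G_\Si,\bT/g\bT), \qquad P^i_g=\bigoplus_vH^i(F_v,\bT/g\bT), \\
Q_g=\coker(\cL\to P^1_g), \qquad S_g=\ker(H^1_g\to Q_g).
\end{gather*}
These are finitely generated $\La/g\La$-modules \cite[\S4.2]{Nek}. The groups $H^i_g$ and $P^i_g$ are the inverse limits of the corresponding groups for the finite modules $\bT/I\bT$, where $I$ runs over the open ideals containing $g$ \cite[(2.7.6)]{NSW}. We shall prove \eqref{goal} by placing $\ell_\p(S_{f^k})$ between its two sides.

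\begin{lemma} \label{sequence}
For every $g\in\La$, there is an exact sequence of $\La$-modules
\[ 0\lra S_g\lra H^1_g\lra Q_g\lra X/gX\lra H^2_g\lra P^2_g\lra0. \]
\end{lemma}

\begin{proof}
Take the inverse limit of \eqref{PT} over the modules $\bT/I\bT$ with $g\in I$. Exactness is preserved because all terms are finite, and the last term vanishes by Lemma \ref{no invariants}. We obtain
\[ H^1_g\lra P^1_g\lra H^1(G_\Si,\bA[g])^\vee\lra H^2_g\lra P^2_g\lra0. \]
Moreover, $H^1(G_\Si,\bA[g])=H^1(G_\Si,\bA)[g]$. This is trivial for $g=0$; for $g\neq0$, it follows from $g\bA=\bA$ and $H^0(G_\Si,\bA)=0$. The third term is thus the reduction of $H^1(G_\Si,\bA)^\vee$ modulo $g$. Now divide the second and third terms by the images of $\cL$. The sequence stays exact, and by \eqref{presentation} these terms become $Q_g$ and $X/gX$.
\end{proof}

\begin{proposition} \label{lower}
Suppose that $\p=(f)$ satisfies $\p\neq\p^\iota$, and let $g=f^k$ with $k\geq1$. Then $\ell_\p(X/gX)\leq\ell_\p(S_g)$.
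\end{proposition}

\begin{proof}
Take global and local cohomology of $0\to\bT\xrightarrow{g}\bT\to\bT/g\bT\to0$, and in the local case divide by the image of $\cL$ in degree one. Since cohomology vanishes in degree three, we get
\begin{align*}
0\to H^1_0/gH^1_0\to H^1_g\to H^2_0[g]\to0, &\qquad H^2_g=H^2_0/gH^2_0, \\
0\to Q_0/gQ_0\to Q_g\to P^2_0[g]\to0, &\qquad P^2_g=P^2_0/gP^2_0.
\end{align*}
By Proposition \ref{conditions}(b), the module $Q_0[g]$ is killed by $g^\iota$. This element does not lie in $\p$, so $\ell_\p(Q_0[g])=0$. Applying \eqref{Herbrand} to $H^1_0$, $H^2_0$, $Q_0$ and $P^2_0$ now gives
\begin{align*}
\ell_\p(H^1_g)-\ell_\p(H^2_g)&\geq k(\rk H^1_0-\rk H^2_0), \\
\ell_\p(Q_g)-\ell_\p(P^2_g)&= k(\rk Q_0-\rk P^2_0).
\end{align*}
Subtract the second line from the first. On the left, count lengths in the sequence of Lemma \ref{sequence} for $g$. On the right, count ranks in the same sequence for $0$. The result is
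\[ \ell_\p(S_g)-\ell_\p(X/gX)\geq k(\rk S_0-\rk X). \]
The right side is nonnegative because $X$ is torsion.
\end{proof}

\subsection{Finishing the proof}

It remains to bound $S_g$ from above, and this is where isotropy is used.

\begin{proposition} \label{upper}
For every $g\in\La$, there is a $\La$-linear injection
\[ S_g\hookrightarrow\Hom_\La(X^\iota,\La/g\La). \]
\end{proposition}

\begin{proof}
A character $\phi\in(\La/g\La)^\vee$ induces a map $\phi\ot1:\La(1)\to\mu_{p^\infty}$, and hence a continuous Galois equivariant map
\[ \theta_\phi:\bT/g\bT\lra\bA, \qquad \theta_\phi(a)(b)=(\phi\ot1)\,\mathbf{e}(a,b). \]
It is additive in $\phi$. Since $\la\,\mathbf{e}(a,b)=\mathbf{e}(\la a,b)=\mathbf{e}(a,\la^\iota b)$, it satisfies
\begin{equation} \label{semilinear}
\theta_{\la\phi}(a)=\theta_\phi(\la a)=\la^\iota\theta_\phi(a).
\end{equation}
We also write $\theta_\phi$ for the induced maps on cohomology.

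Let $c\in S_g$. Its localization at $v$ is the image of some $x\in\cL_v$. By functoriality of cup products, the local Tate pairing of $\theta_\phi(c)$ with any $y\in\cL_v$ equals $\phi(\langle x,y\rangle_v)$. This is zero by Proposition \ref{conditions}(a), so $\theta_\phi(c)\in\Sel^{\s}(E/F_\infty)=X^\vee$. In view of \eqref{semilinear}, the rule $c\mapsto(\phi\mapsto\theta_\phi(c))$ defines a $\La$-linear map
\[ S_g\lra\Hom_\La\big((\La/g\La)^\vee,(X^\iota)^\vee\big)=\Hom_\La(X^\iota,\La/g\La). \]

To prove injectivity, let $c\neq0$. Choose an open ideal $I\ni g$ such that $c$ has nonzero image in $H^1(G_\Si,\bT/I\bT)$. Let $\phi_1,\dots,\phi_N$ be all the characters of the finite additive group $\La/I$. The maps $\theta_{\phi_j}$ factor through $\bT/I\bT$, and together they give $\theta:\bT/I\bT\to\bA^N$. Under the identification $\bA=T\ot\La^\vee$, the map $\theta$ is obtained by tensoring $T$ with the injection
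\[ \La/I\lra(\La^\vee)^N, \qquad \la\longmapsto\big(\mu\mapsto\phi_j(\la\mu^\iota)\big)_j. \]
So $\theta$ is injective, and its cokernel is $T\ot C$ for a $p$-primary abelian group $C$ on which $G_\Si(F_\infty)$ acts trivially. As a $G_\Si(F_\infty)$-module, $(T\ot C)[p]$ is a direct sum of copies of $E[p]$. Lemma \ref{no invariants} therefore gives $H^0(G_\Si,T\ot C)=0$. It follows that $\theta$ is injective on $H^1$, and so $\theta_{\phi_j}(c)\neq0$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\p=(f)$ be a height one prime with $\p\neq\p^\iota$, and let $g=f^k$. Propositions \ref{lower} and \ref{upper} give
\[ \ell_\p(X/gX)\leq\ell_\p(S_g)\leq\ell_\p\big(\Hom_\La(X^\iota,\La/g\La)\big)=\ell_\p(X^\iota/gX^\iota). \]
The last equality holds because $\Hom_\La(X^\iota,-)$ commutes with localization, and each summand $\La_\p/(f^a)$ of $(X^\iota)_\p$ contributes $\min(a,k)$ to both lengths. This proves \eqref{goal}, and the theorem follows from Lemma \ref{reduction}.
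\end{proof}

\begin{remark}
The condition $a_u=0$ in (S2) was not used. Its role in the theory is to make the signed conditions small enough for $X$ to have a chance of being torsion. Once $X$ is assumed torsion, the last line of the proof of Proposition \ref{lower} supplies all that is needed about their size.
\end{remark}

\end{document}
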